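\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\F}{\Bbbk}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\QSym}{\mathcal{Q}\Sym}
\newcommand{\NSym}{\mathcal{N}\!\Sym}
\newcommand{\zetaQ}{\zeta_{\mathcal{Q}}}
\newcommand{\id}{\mathit{id}}
\newcommand{\comp}{\vDash}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\map}[1]{\xrightarrow{#1}}

\begin{document}

\title[The universal property of $\QSym$]{Iterated coproducts and \\
the universal property of quasi-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Aguiar, Bergeron, and Sottile says that every character of a graded
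connected Hopf algebra is induced by exactly one graded Hopf morphism to the algebra
$\QSym$ of quasi-symmetric functions. We give a short proof, over any commutative ring
and with no finiteness hypothesis. Restricted to $N$ variables, the morphism is an
iterated coproduct followed by a tensor power of an algebra map, and so it is
multiplicative. The proof needs no dual Hopf algebra. Nor does it need the fact that
$\QSym$ is a bialgebra, which becomes a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\cH$ be a graded connected Hopf algebra over $\F$ and $\zeta:\cH\to\F$ a morphism
of algebras. Aguiar, Bergeron, and Sottile call $(\cH,\zeta)$ a {\em combinatorial Hopf
algebra}. One example is the algebra $\QSym$ of quasi-symmetric functions, with
$\zetaQ(f)=f(1,0,0,\ldots)$. They proved that this example is
terminal~\cite[Theorem 4.1]{ABS}:
\begin{quote}
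{\em Exactly one morphism of graded Hopf algebras $\Psi:\cH\to\QSym$ satisfies
$\zetaQ\circ\Psi=\zeta$.}
\end{quote}
Their theorem also contains a version for coalgebras and a formula for $\Psi$. We prove
all of it here (Theorem~\ref{T:universal}).

The algebra $\QSym$ is due to Gessel~\cite{Ges}, and its Hopf structure to Malvenuto and
Reutenauer~\cite{MR} and Ehrenborg~\cite{Eh}. The proof in~\cite{ABS} builds on this
structure in two stages. First, $\Psi$ is obtained as the transpose of a map out of the
free algebra $\NSym$, the graded dual of $\QSym$. Second, the maps
$g\otimes h\mapsto\Psi(gh)$ and $g\otimes h\mapsto\Psi(g)\Psi(h)$ are both recognized as
morphisms of coalgebras, and they are identified by applying uniqueness to
$\cH\otimes\cH$. The second stage depends on the theorem that the product and coproduct
of $\QSym$ are compatible.

Grinberg and Reiner~\cite[Theorem 7.1.3]{GR} work over a commutative ring with no
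finiteness hypothesis, and they keep the second stage. Marberg~\cite[Section 7]{Mar}
extends the original argument using linearly compact duals. More recently,
Foissy~\cite{Fo} has recovered the theorem from a version for non-connected bialgebras
based on Sweedler duals, and Hackney, Kock, and Steinebrunner~\cite{HKS} have lifted the
coalgebra statement to decomposition spaces.

We replace the second stage by a single identity. Let $z:\cH\to\F[x]$ send an element
$h$ of degree $n$ to $\zeta(h)x^n$. Then $\Psi(h)(x_1,\ldots,x_N,0,0,\ldots)$ is the
image of $h$ under
\[
\cH\map{\ \Delta^{(N-1)}\ }\cH^{\otimes N}\map{\ z^{\otimes N}\ }
\F[x]^{\otimes N}=\F[x_1,\ldots,x_N]\,.
\]
Both arrows are morphisms of algebras, hence so is $\Psi$. The coalgebra
$\cH\otimes\cH$, the second use of the universal property, and the compatibility theorem
for $\QSym$ all drop out. We do not even assume that $\QSym$ is closed under
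multiplication. For the first stage we keep the idea of~\cite{ABS}, but carry it out by
comparing coefficients, which avoids duality.

The composite above has a history. Its expansion is a specialization of the
non-commutative Cauchy identity of Gelfand, Krob, Lascoux, Leclerc, Retakh, and
Thibon~\cite[Section 6.2]{GKal}; see also~\cite[Section 4]{MNT}. For graded posets it is
Ehrenborg's construction~\cite{Eh}. A composite of the same kind underlies the Bernstein
homomorphism~\cite[Section 5.2]{Zel}, which Grinberg~\cite{Gr} generalizes by deducing it
from the universal property. Our contribution is only to observe that this composite
proves the multiplicative half of the universal property in general, with no input about
the product of $\QSym$.

Sections~\ref{S:combinatorial} and~\ref{S:QSym} contain the definitions. The theorem is
proved in Section~\ref{S:universal}. In Section~\ref{S:Hopf} we deduce that $\QSym$ is a
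Hopf algebra (Corollary~\ref{C:QSym}) and obtain the universal property of symmetric
functions (Corollary~\ref{C:Sym}). The results of~\cite{ABS} on even and odd characters
are not treated here.

\smallskip
{\bf Assumption.} Throughout, $\F$ is an arbitrary commutative ring. Homogeneous
components need not be free or finitely generated.

\section{Combinatorial coalgebras and Hopf algebras}\label{S:combinatorial}

Let $\cH=\bigoplus_{n\geq0}\cH_n$ be a graded coalgebra, with coproduct $\Delta$, counit
$\epsilon$, and iterated coproducts $\Delta^{(N-1)}:\cH\to\cH^{\otimes N}$. Linear
functionals on $\cH$ are multiplied by convolution:
\[
\varphi_1\cdots\varphi_N=(\varphi_1\otimes\cdots\otimes\varphi_N)\circ\Delta^{(N-1)}\,.
\]
This product is associative and its unit is $\epsilon$.

A {\em composition} is a finite sequence $\alpha=(a_1,\ldots,a_k)$ of positive integers,
possibly empty. Its sum is denoted $\abs{\alpha}$, and $\alpha\comp n$ means
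$\abs{\alpha}=n$. We write $\beta\gamma$ for the concatenation of $\beta$ and $\gamma$.

For a linear functional $\zeta$, let $\zeta_n$ be the functional that agrees with $\zeta$
on $\cH_n$ and vanishes on the other components. Set
\[
\zeta_{(a_1,\ldots,a_k)}:=\zeta_{a_1}\cdots\zeta_{a_k}
\text{ \ and \ }\zeta_{()}:=\epsilon\,.
\]
Thus $\zeta_\alpha$ applies $\Delta^{(k-1)}$, projects to
$\cH_{a_1}\otimes\cdots\otimes\cH_{a_k}$, and applies $\zeta^{\otimes k}$. It vanishes on
$\cH_n$ unless $n=\abs{\alpha}$.

\begin{defi}
A {\em combinatorial coalgebra} $(\cH,\zeta)$ is a graded coalgebra with a linear
functional satisfying $\zeta_0=\epsilon$. It is a {\em combinatorial Hopf algebra} if
$\cH$ is a graded connected Hopf algebra and $\zeta$ is a morphism of algebras. A
{\em morphism} $(\cH,\zeta)\to(\cH',\zeta')$ is a degree-preserving morphism $\Phi$ of
coalgebras (respectively, Hopf algebras) with $\zeta'\circ\Phi=\zeta$.
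\end{defi}

Antipodes need no separate attention, for two standard reasons. A graded connected
bialgebra with unit map $u$ always has one, namely the convolution series
$S=\sum_{k\geq0}(u\circ\epsilon-\id)^k$, which is finite in each degree. And a morphism
of bialgebras $\Phi$ always preserves antipodes, since $\Phi\circ S$ and $S\circ\Phi$ are
both convolution inverses of $\Phi$.

\section{The coalgebra $\QSym$}\label{S:QSym}

For $\alpha=(a_1,\ldots,a_k)$, consider the power series in commuting variables
\[
M_\alpha:=\sum_{i_1<\cdots<i_k}x_{i_1}^{a_1}\cdots x_{i_k}^{a_k}\,,\qquad M_{()}:=1\,.
\]
A monomial $x_1^{n_1}\cdots x_N^{n_N}$ occurs in exactly one $M_\alpha$, the one whose
index is obtained by deleting the zeros from $(n_1,\ldots,n_N)$. Hence the $M_\alpha$ are
a basis of their span $\QSym$. We grade it by $\deg M_\alpha=\abs{\alpha}$ and set
\[
\Delta(M_\alpha):=\sum_{\beta\gamma=\alpha}M_\beta\otimes M_\gamma\,,\quad
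\epsilon(f):=f(0,0,\ldots)\,,\quad
\zetaQ(f):=f(1,0,0,\ldots)\,.
\]
So $\zetaQ(M_\alpha)$ is $1$ when $\alpha$ has at most one part, and $0$ otherwise. Since
concatenation is associative with unit $()$, the pair $(\QSym,\zetaQ)$ is a combinatorial
coalgebra.

\begin{rem}
The condition $\zeta_0=\epsilon$ is automatic when $\cH_0=\F\cdot1$ and $\zeta$ is a
morphism of algebras. For coalgebras it is implicit in~\cite{ABS}. It cannot be omitted:
$\zetaQ$ agrees with the counit in degree $0$, and therefore so does $\zetaQ\circ\Phi$ for
every morphism of graded coalgebras $\Phi:\cH\to\QSym$.
\end{rem}

\section{The universal property}\label{S:universal}

\begin{theo}[{\cite[Theorem 4.1]{ABS}}]\label{T:universal}
Let $(\cH,\zeta)$ be a combinatorial coalgebra.
\begin{itemize}
\item[(a)] There is exactly one morphism of combinatorial coalgebras
$\Psi:(\cH,\zeta)\to(\QSym,\zetaQ)$, namely
\begin{equation}\label{E:Psi}
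\Psi(h)=\sum_{\alpha\comp n}\zeta_\alpha(h)M_\alpha\qquad(h\in\cH_n)\,.
\end{equation}
\item[(b)] If $(\cH,\zeta)$ is a combinatorial Hopf algebra, then $\Psi$ is a morphism of
algebras from $\cH$ to the ring of power series.
\end{itemize}
Consequently, in case \textup{(b)}, $\Psi$ is the unique morphism of combinatorial Hopf
algebras $(\cH,\zeta)\to(\QSym,\zetaQ)$.
\end{theo}

\begin{proof}
(a) The degree-preserving linear maps $\cH\to\QSym$ are the maps
$\Phi(h)=\sum_\alpha\varphi_\alpha(h)M_\alpha$, where each $\varphi_\alpha$ is a
functional vanishing outside degree $\abs{\alpha}$. The coefficient of
$M_\beta\otimes M_\gamma$ is $\varphi_{\beta\gamma}(h)$ in $\Delta\Phi(h)$, and
$(\varphi_\beta\varphi_\gamma)(h)$ in $(\Phi\otimes\Phi)\Delta(h)$. Also,
$\epsilon\circ\Phi=\varphi_{()}$ and
$\zetaQ\circ\Phi=\varphi_{()}+\sum_{n\geq1}\varphi_{(n)}$. So $\Phi$ is a morphism of
combinatorial coalgebras if and only if
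\[
\varphi_{()}=\epsilon\,,\qquad\varphi_{(n)}=\zeta_n\,,\qquad
\varphi_{\beta\gamma}=\varphi_\beta\varphi_\gamma
\]
for all $n\geq1$ and all $\beta,\gamma$. The unique solution is
$\varphi_\alpha=\zeta_\alpha$.

(b) Define $z:\cH\to\F[x]$ by $z(h)=\sum_n\zeta_n(h)x^n$. This is a morphism of algebras,
because $\zeta$ is one and degrees add under multiplication. For $N\geq1$, identify
$\F[x]^{\otimes N}$ with $\F[x_1,\ldots,x_N]$. Then
\begin{equation}\label{E:key}
\begin{split}
z^{\otimes N}\Delta^{(N-1)}(h)
&=\sum_{n_1,\ldots,n_N\geq0}(\zeta_{n_1}\cdots\zeta_{n_N})(h)\,x_1^{n_1}\cdots x_N^{n_N}\\
&=\Psi(h)(x_1,\ldots,x_N,0,0,\ldots)\,.
\end{split}
\end{equation}
The first equality is the definition of convolution. The second holds because the factors
$\zeta_0=\epsilon$ may be deleted, leaving $\zeta_\alpha$ for the $\alpha$ such that
$x_1^{n_1}\cdots x_N^{n_N}$ occurs in $M_\alpha$.

Since $\Delta$ and $z$ are morphisms of algebras, so is $z^{\otimes N}\Delta^{(N-1)}$.
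Hence the equations $\Psi(gh)=\Psi(g)\Psi(h)$ and $\Psi(1)=1$ hold once the variables
after $x_N$ are set to zero. As $N$ is arbitrary and each monomial involves finitely many
variables, they hold as equations of power series.
\end{proof}

The point of~\eqref{E:key} is that it allows parts of size zero, which~\eqref{E:Psi}
suppresses. Two examples from~\cite[Section 4]{ABS} show why this helps.

\begin{exa}
Let $\cH$ be spanned by the isomorphism classes of finite graded posets $P$ with minimum
$0_P$ and maximum $1_P$. The degree is the rank, the product is cartesian,
$\Delta(P)=\sum_{p\in P}[0_P,p]\otimes[p,1_P]$, and $\zeta(P)=1$. Formula~\eqref{E:Psi}
counts strict chains, while~\eqref{E:key} counts multichains:
\[
\Psi(P)(x_1,\ldots,x_N,0,\ldots)=
\sum_{0_P=p_0\leq\cdots\leq p_N=1_P}\ \prod_{i=1}^N x_i^{\mathrm{rk}[p_{i-1},p_i]}\,.
\]
This is Ehrenborg's function~\cite{Eh}. A strict chain in $P\times Q$ need not project to
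strict chains, but an $N$-step multichain in $P\times Q$ is exactly a pair of $N$-step
multichains.
\end{exa}

\begin{exa}
Let $\cH$ be spanned by the isomorphism classes of finite simple graphs, graded by the
number of vertices and multiplied by disjoint union. Let
$\Delta(G)=\sum_{U}G|_U\otimes G|_{U^c}$, summed over sets $U$ of vertices, and let
$\zeta$ be the indicator of graphs without edges. Then~\eqref{E:key} enumerates proper
colorings with $N$ colors, some possibly unused, so $\Psi(G)$ is Stanley's chromatic
symmetric function~\cite{Sta}. Such a coloring of a disjoint union is exactly a pair of
such colorings.
\end{exa}

\section{The Hopf algebras $\QSym$ and $\Sym$}\label{S:Hopf}

Parts (a) and (b) of Theorem~\ref{T:universal} used nothing about $\QSym$ beyond
Section~\ref{S:QSym}. They imply the result of~\cite{Ges,MR,Eh} that the proof
in~\cite{ABS} takes as input.

\begin{coro}\label{C:QSym}
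$\QSym$ is closed under multiplication of power series, and $(\QSym,\zetaQ)$ is a
combinatorial Hopf algebra.
\end{coro}

\begin{proof}
Let $\cH$ be the polynomial ring with one generator $y_\alpha$ of degree $\abs{\alpha}$
for each non-empty composition $\alpha$, and put $y_{()}=1$. Define morphisms of algebras
by
\[
\Delta(y_\alpha)=\sum_{\beta\gamma=\alpha}y_\beta\otimes y_\gamma\,,\qquad
\epsilon(y_\alpha)=\epsilon(M_\alpha)\,,\qquad\zeta(y_\alpha)=\zetaQ(M_\alpha)\,.
\]
The coalgebra axioms hold on the generators, so $(\cH,\zeta)$ is a combinatorial Hopf
algebra. The map $M_\alpha\mapsto y_\alpha$ is a morphism of combinatorial coalgebras. By
uniqueness in (a), following it by $\Psi$ gives the identity of $\QSym$. Thus
$\QSym=\Psi(\cH)$, which is a subalgebra by (b). For $f=\Psi(g)$ and $f'=\Psi(h)$ we have
\[
\Delta(ff')=\Delta\Psi(gh)=(\Psi\otimes\Psi)\bigl(\Delta(g)\Delta(h)\bigr)
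=\Delta(f)\Delta(f')\,.
\]
Finally, $\Delta(1)=1\otimes1$, the evaluations $\epsilon$ and $\zetaQ$ are morphisms of
algebras, and $\QSym$ is graded and connected.
\end{proof}

Let $\Sym\subseteq\QSym$ be the subalgebra of symmetric series. It has a basis indexed by
partitions $\lambda$, where $m_\lambda$ is the sum of the $M_\alpha$ over the distinct
rearrangements $\alpha$ of $\lambda$. The tensors $m_\mu\otimes m_\nu$ are linearly
independent in $\QSym\otimes\QSym$, and $\Delta(m_\lambda)$ is the sum of those for which
$\lambda$ is the multiset union of $\mu$ and $\nu$. So $\Sym$ is a cocommutative Hopf
subalgebra.

\begin{coro}[{\cite[Theorem 4.3]{ABS}}]\label{C:Sym}
With the restriction of $\zetaQ$, $\Sym$ is terminal among cocommutative combinatorial
coalgebras and among cocommutative combinatorial Hopf algebras.
\end{coro}

\begin{proof}
If $\cH$ is cocommutative then convolution is commutative, so $\zeta_\alpha$ does not
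depend on the order of the parts of $\alpha$. By~\eqref{E:Psi}, $\Psi$ takes values in
$\Sym$. Any morphism to $\Sym$ is also a morphism to $\QSym$, and so equals $\Psi$.
\end{proof}

\end{document}
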